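\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Disk}{Disk}
\DeclareMathOperator{\Mfld}{Mfld}
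\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}

\title[Grothendieck-Verdier duality and the sphere]
{Grothendieck-Verdier duality and\\ the symmetries of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the action of $O(n)$ on the space of Grothendieck-Verdier
$\cE_n$-categories extends to $O(n+1)$. This confirms an expectation of Lurie
recorded by Boyarchenko and Drinfeld. In fact the action extends to the group of
all homeomorphisms of $S^n$, and the same holds for Frobenius $\cE_n$-algebras in
any symmetric monoidal $\infty$-category.

For ordinary categories and $n\le 2$ we show that the action gives back the
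monoidal structure on $D^2$, the isomorphism $\Id\simeq D^4$ and the canonical
double-twist, and that pivotal and ribbon structures are its homotopy fixed points
for $SO(2)$ and $SO(3)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Main definitions}
Throughout, $n\ge1$ and $\cE_n$ is the operad of little $n$-disks. An
\emph{$\cE_n$-category} is an $\cE_n$-algebra in the $\infty$-category $\Cat$ of
small $\infty$-categories. Its product along the first coordinate axis is denoted
by $\otimes$.

\begin{defin}\label{d:GV}
Let $\cM$ be an $\cE_n$-category. We call $K\in\cM$ \emph{dualizing} if there are
an equivalence $D:\cM^\op\to\cM$ and a natural equivalence of spaces
\[
\Map(X\otimes Y,K)\simeq\Map(X,DY).
\]
The pair $(\cM,K)$ is then a \emph{Grothendieck-Verdier $\cE_n$-category}. The
space (i.e., $\infty$-groupoid) of such pairs is denoted by $\GV_n$.
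\end{defin}

\begin{rem}\label{r:def}
The informal discussion in \cite[\S0.4]{BD} only asks $K$ to be dualizing in the
homotopy category. This is equivalent to Definition~\ref{d:GV} for ordinary
categories. It is also equivalent for stable $\infty$-categories with biexact
product (apply the condition to all shifts of $X$), which covers the examples
given there. In general it is too weak: the equivalences $\cM^\op\simeq\cM$ used
in \cite[\S0.4.3]{BD} need not exist, and neither does the expected action. See
Proposition~\ref{p:weak}.
\end{rem}

\begin{defin}
Let $\cV$ be a symmetric monoidal $\infty$-category. A \emph{Frobenius
$\cE_n$-algebra} in $\cV$ is an $\cE_n$-algebra $A$ with a morphism
$\lambda:A\to\e$ such that the composition $A\otimes A\to A\to\e$ is the
evaluation map of a duality. The space of such pairs is denoted by $\Frob_n(\cV)$.
\end{defin}

No symmetry is required of $\lambda$.

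\subsection{Main results}
Identify $S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection. The
stabilizer of $\infty$ in the topological group $\Homeo(S^n)$ is
$\Top(n)=\Homeo(\R^n)$, and its stabilizer in $O(n+1)$ is $O(n)$. The usual action
of $O(n)$ on the operad $\cE_n$ extends to $\Top(n)$, see \S\ref{ss:EM}. So
$\Top(n)$ acts on $\GV_n$ and on $\Frob_n(\cV)$. We call these actions
\emph{standard}.

\begin{thm}\label{t:GV}
The standard action of $\Top(n)$ on $\GV_n$ extends canonically to $\Homeo(S^n)$.
In particular, the standard action of $O(n)$ extends to $O(n+1)$.
\end{thm}

\begin{thm}\label{t:Frob}
For every symmetric monoidal $\infty$-category $\cV$, the standard action of
$\Top(n)$ on $\Frob_n(\cV)$ extends to $\Homeo(S^n)$, naturally in $\cV$.
\end{thm}

Both follow from Theorem~\ref{t:sphere}, which says that an algebra with a
nondegenerate trace on $\R^n$ has a unique extension to $S^n$.

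As a consequence, $D^2$ is an $\cE_n$-monoidal functor for every $n$, and for
$n\ge2$ there is an $\cE_n$-monoidal equivalence $\Id\simeq D^4$
(Corollary~\ref{c:D4}). We check that for ordinary categories these are the
structures found in \cite{BD}. We also describe the homotopy fixed points of the
action, and show that for odd $n$ it does not extend to $O(n+2)$.

\subsection{Relation to earlier work}
Ordinary Grothendieck-Verdier categories are the $*$-autonomous categories of Barr
\cite{Barr}. Boyarchenko and Drinfeld \cite{BD} proved that $D^2$ is monoidal and
that $D^4\simeq\Id$ in the braided case, and they developed the notions of pivotal
and ribbon structure. In \cite[\S0.4]{BD} they report Lurie's suggestion that all
this should come from an $O(n+1)$-action on $\GV_n$, and they propose to view
$\cM$ as a fiber of a local system on $S^n$. Our construction starts from that
proposal. For rigid $\cE_n$-categories an action is sketched in
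\cite[Example 4.4.14]{L}; we do not compare it with ours. As far as we know, the
action on $\GV_n$ has not been constructed before.

The closest later work concerns algebras that carry an additional cyclic symmetry.
M\"uller and Woike \cite{MW} identify pivotal and ribbon Grothendieck-Verdier
categories with cyclic algebras, in a suitable bicategory, over the associative
and framed little $2$-disk operads. The sphere $S^n$ underlies Budney's proof
\cite{Bu} that the framed disk operads are cyclic. Barkan, Steinebrunner and Zhang
\cite{BSZ} study $\cE_1$-algebras with an $SO(2)$-invariant nondegenerate trace,
and announce work of the first two authors on cyclic $\infty$-operads. These
symmetric structures reappear below as homotopy fixed points. For Frobenius
$\cE_1$-algebras without symmetry see \cite[\S4.6.5]{HA}.

We borrow three tools. The first is the description of factorization algebras on a
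cone by pointed modules \cite{Gi,BR,KSW}. The second is the idea of using a pointed
module that is freely generated by its base point to produce extra structure on an
algebra; Brav and Rozenblyum \cite{BR} construct framed $\cE_2$-algebras in this
way. The third is the interpretation of $*$-autonomous categories as Frobenius
algebras in profunctors, due to Day and Street \cite{DS,Str}.

\subsection{Structure of the article}
In \S\ref{s:traces} we formulate the extension theorem and deduce
Theorems~\ref{t:GV} and~\ref{t:Frob} from it. In \S\ref{s:first} we give the first
properties of the action, and in \S\ref{s:rot} we compare it with the
constructions of \cite{BD}. Two counterexamples are given in \S\ref{s:counter}.
The second part (\S\S\ref{s:proof-a}--\ref{s:proof-rot}) contains the longer
proofs, namely those of Theorem~\ref{t:sphere} and of Propositions~\ref{p:D2}
and~\ref{p:D4}.

\part{Formulations and short proofs}

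\section{Algebras with a trace on a manifold}\label{s:traces}

\subsection{Recollections on $\cE_M$-algebras}\label{ss:EM}
Let $\Mfld_n$ be the $\infty$-category of topological $n$-manifolds and spaces of
open embeddings. For $M\in\Mfld_n$, Lurie defines an $\infty$-operad $\cE_M$
\cite[\S5.4.5]{HA}. Its colors are the charts $\varphi:\R^n\hookrightarrow M$. An
operation $(\varphi_1,\dots,\varphi_k)\to\varphi$ is an embedding
$(e_1,\dots,e_k):\coprod_k\R^n\hookrightarrow\R^n$ together with an isotopy
$\varphi e_i\simeq\varphi_i$ for each $i$. Unary operations are invertible, and
the space of colors is equivalent to $M$. Composition of embeddings makes
$M\mapsto\cE_M$ a functor on $\Mfld_n$.

One has $\cE_{\R^n}\simeq\cE_n$, so $\Top(n)$ acts on $\cE_n$. The equivalence is
obtained by identifying $\R^n$ radially with the open unit ball and regarding
little disks as embeddings. It is $O(n)$-equivariant for the usual action on
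$\cE_n$.

Let $\Disk_{/M}\subset(\Mfld_n)_{/M}$ be the full subcategory of finite, possibly
empty, disjoint unions $U=U_1\sqcup\dots\sqcup U_k$ of copies of $\R^n$. Sending
$U$ to the list of its components defines a functor from $\Disk_{/M}$ to the
symmetric monoidal envelope of $\cE_M$, natural in $M$. So an $\cE_M$-algebra $A$
in $\cV$ gives a functor
\begin{equation}\label{e:AU}
\Disk_{/M}\to\cV,\qquad U\mapsto A(U)=A(U_1)\otimes\dots\otimes A(U_k).
\end{equation}
If $\cV$ is presentably symmetric monoidal, the colimit of \eqref{e:AU} is the
factorization homology $\int_MA$ \cite[\S5.5.2]{HA}.

\subsection{Traces}
\begin{defin}
A \emph{trace} on $A\in\Alg_{\cE_M}(\cV)$ is a natural transformation $\tau$ from
\eqref{e:AU} to the constant functor $\e$. It is \emph{nondegenerate} if
$\tau_U:A(U_1)\otimes A(U_2)\to\e$ is the evaluation map of a duality whenever $U$
has two components. Let $\Frob(M;\cV)$ be the space of $\cE_M$-algebras with a
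nondegenerate trace.
\end{defin}

Let $\cS$ be the $\infty$-category of spaces. We call a functor
$C^\op\times C'^\op\to\cS$ \emph{perfect} if it is equivalent to
$(X,Y)\mapsto\Map(X,DY)$ for some equivalence $D:C'^\op\to C$. This condition is
symmetric in $C$ and $C'$, because $\Map(X,DY)\simeq\Map(Y,D^{-1}X)$.

\begin{defin}
Let $\GV(M)$ be the space of pairs $(\fM,T)$, where $\fM\in\Alg_{\cE_M}(\Cat)$ and
$T$ is a family of functors $T_U:\fM(U)^\op\to\cS$, natural in $U\in\Disk_{/M}$,
such that $T_U$ is perfect whenever $U$ has two components.
\end{defin}

The space $\Frob(M;\cV)$ is a union of components of the maximal subgroupoid of
\[
\Alg_{\cE_M}(\cV)\times_{\Fun(\Disk_{/M},\cV)}\Fun(\Disk_{/M},\cV_{/\e}),
\]
and restriction along an embedding preserves nondegeneracy. So $\Frob(-;\cV)$ is a
functor on $\Mfld_n^\op$, natural in $\cV$. In the same way, $\GV(-)$ is a functor
on $\Mfld_n^\op$.

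Evaluating $\fM$ on small disks gives a local system $x\mapsto\fM_x$ on $M$.
Similarly, $T$ gives functors $T_{x_1,\dots,x_k}:\prod_i\fM_{x_i}^\op\to\cS$, which
are compatible with parallel transport in the configuration space of $k$ points.
We use the same notation for $(A,\tau)$.

\begin{lem}\label{l:one}
For $M=\R^n$ or $S^n$, it suffices to check nondegeneracy (resp.\ perfectness) on
a single $U$ with two components.
\end{lem}

\begin{proof}
Unary operations are invertible, so the condition is unchanged if the two disks
are shrunk or reparametrized. It is also unchanged if they are interchanged. Thus
it is a locally constant condition on an unordered pair of distinct points of $M$.
The space of such pairs is connected.
\end{proof}

\begin{lem}\label{l:Rn}
There are equivalences $\Frob(\R^n;\cV)\simeq\Frob_n(\cV)$ and
$\GV(\R^n)\simeq\GV_n$, under which $\Top(n)$ acts in the standard way.
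\end{lem}

\begin{proof}
The identity of $\R^n$ is a final object of $\Disk_{/\R^n}$, so it is canonically
fixed by $\Top(n)$. Hence a trace is just a morphism $\lambda:A\to\e$ out of the
underlying object, and $\Top(n)$ acts on pairs $(A,\lambda)$ through the operad.
Now apply Lemma~\ref{l:one}.

Likewise, a point of $\GV(\R^n)$ is an $\cE_n$-category $\cM$ with a presheaf $T$
such that $(X,Y)\mapsto T(X\otimes Y)$ is perfect. Taking $Y=\e$ shows that $T$ is
representable. By Yoneda's lemma, giving $T$ is the same as giving a dualizing
object.
\end{proof}

\subsection{The extension theorem}
\begin{thm}\label{t:sphere}
Restriction along $\R^n\subset S^n$ induces equivalences
\begin{enumerate}[$($a$)$]
\item $\Frob(S^n;\cV)\to\Frob(\R^n;\cV)$, for every symmetric monoidal
$\infty$-category $\cV$;
\item $\GV(S^n)\to\GV(\R^n)$.
\end{enumerate}
\end{thm}

Part (a) is proved in \S\ref{s:proof-a} and part (b) in \S\ref{s:proof-b}.

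\begin{proof}[Proof of Theorems~\ref{t:GV} and~\ref{t:Frob}]
The topological group $\Homeo(S^n)$ acts on the object $S^n\in\Mfld_n$, hence by
pullback on $\GV(S^n)$. The embedding $\R^n\subset S^n$ is $\Top(n)$-equivariant,
so the equivalence $\GV(S^n)\to\GV(\R^n)\simeq\GV_n$ is $\Top(n)$-equivariant.
Transport the action along it. The same argument applies to $\Frob$.
\end{proof}

From now on $(\fM,T)$ denotes the extension of $(\cM,K)\in\GV_n$ to $S^n$. A
homeomorphism $h$ sends $(\cM,K)$ to $h^*(\fM,T)|_{\R^n}$, whose underlying
$\infty$-category is $\fM_{h(0)}$.

\section{First properties of the action}\label{s:first}

\subsection{The local system}
For $\omega\in S^{n-1}$, let $\otimes_\omega$ be the product on $\cM$ with factors
placed at $0$ and $\omega$. Let $D_\omega$ be the corresponding duality functor.
The next statement says that $\fM$ is the local system proposed in
\cite[\S0.4.3]{BD}.

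\begin{prop}\label{p:clutch}
The local system $\fM$ is constant with fiber $\cM$ on $S^n\setminus\infty$, and
constant with fiber $\cM^\op$ on $S^n\setminus0$. The transition function on the
equator is $\omega\mapsto D_\omega$.
\end{prop}

\begin{proof}
The perfect pairings $T_{0,y}$ identify $\fM_y$ with $\fM_0^\op=\cM^\op$ over
$S^n\setminus0$. For $y=\omega$ we have
$T_{0,\omega}(X,Y)=\Map(X\otimes_\omega Y,K)\simeq\Map(X,D_\omega Y)$.
\end{proof}

\subsection{Changing $n$}
\begin{prop}\label{p:forget}
The forgetful maps $\GV_{n+1}\to\GV_n$ and $\Frob_{n+1}(\cV)\to\Frob_n(\cV)$ are
equivariant for $O(n+1)\subset O(n+2)$.
\end{prop}

\begin{proof}
Taking the product with $\R$ gives compatible maps $\cE_M\to\cE_{M\times\R}$ and
$\Disk_{/M}\to\Disk_{/M\times\R}$. So it gives a map $\GV(M\times\R)\to\GV(M)$,
natural in $M$. In terms of unit spheres, the formula
$(x,t)\mapsto(x,t)/\sqrt{1+t^2}$ defines an $O(n+1)$-equivariant embedding
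$S^n\times\R\hookrightarrow S^{n+1}$. We obtain an equivariant map
\[
\GV(S^{n+1})\to\GV(S^n\times\R)\to\GV(S^n).
\]
The embedding restricts to a smooth embedding
$\R^n\times\R\hookrightarrow\R^{n+1}$ that fixes $0$ and has a positive diagonal
derivative there. Rescaling gives an isotopy from it to the identity. So after
restriction to $\R^{n+1}$ and $\R^n$ our map is the forgetful one. The proof for
$\Frob$ is the same.
\end{proof}

\subsection{r-categories}
Following \cite{BD}, we call $\cM$ an \emph{r-category} if its unit is dualizing.

\begin{prop}
The standard action of $\Top(n)$ on the space of $\cE_n$-monoidal r-categories
extends to $\Homeo(S^n)$, and the map $\cM\mapsto(\cM,\e)\in\GV_n$ is equivariant.
The subspace of rigid $\cE_n$-categories is preserved by $O(n+1)$.
\end{prop}

\begin{proof}
Let $(\fM,T)\in\GV(M)$. For every disk $U$, the functor $T_U$ is represented by an
object $K_U$. The morphism $\emptyset\to U$ identifies the space $T_\emptyset$ with
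$\Map(\e_U,K_U)$. Let $\GV^r(M)$ be the space of triples $(\fM,T,s)$, where
$s\in T_\emptyset$ gives an equivalence $\e_U\to K_U$ for every disk $U$. This is
again a functor of $M$. If $M$ is connected, the condition on $s$ can be checked on
one disk. So $\GV^r(S^n)\simeq\GV^r(\R^n)$ by Theorem~\ref{t:sphere}. The latter is
the space of triples $(\cM,K,\e\simeq K)$, that is, of r-categories.

The rigid categories form a union of components. This union is preserved by the
reflection that reverses $\otimes$, hence by $O(n+1)$.
\end{proof}

\subsection{Homotopy fixed points}
By a \emph{framed} $\cE_n$-algebra we mean a homotopy $SO(n)$-fixed point of
$\Alg_{\cE_n}(\cV)$.

\begin{prop}\label{p:fixed}
Let $\cV$ be presentably symmetric monoidal, and let $G\to\Homeo(S^n)$ be a
homomorphism of topological groups. Then $\Frob_n(\cV)^{hG}$ is the space of
$G$-equivariant $\cE_{S^n}$-algebras $A$ with a morphism
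$(\int_{S^n}A)_{hG}\to\e$ whose underlying trace is nondegenerate. For
$G=SO(n+1)$, such an $A$ is the same as a framed $\cE_n$-algebra.
\end{prop}

\begin{proof}
The map $\Frob(S^n;\cV)\to\Alg_{\cE_{S^n}}(\cV)^\simeq$ is $G$-equivariant. Its
fiber over $A$ is the union of the nondegenerate components of
$\Map(\int_{S^n}A,\e)$. Passing to homotopy fixed points gives the first claim.

Next, $\Alg_{\cE_M}(\cV)$ is naturally the $\infty$-category of sections of the
bundle over $M$ with fiber $\Alg_{\cE_n}(\cV)$ associated with the tangent bundle
\cite[\S\S2.3.4, 5.4.5]{HA}. So equivariant algebras are sections over $M_{hG}$.
Finally, $(S^n)_{hSO(n+1)}=BSO(n)$, and the tangent bundle becomes the universal
bundle.
\end{proof}

For $n=1$ and $G=SO(2)$ these are the $\cE_1$-Calabi-Yau algebras of \cite{BSZ}.

\section{$D^2$ and $D^4$ in terms of rotations}\label{s:rot}

\subsection{Recollections on ordinary categories}\label{ss:BD}
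Let $(\cM,K)$ be an ordinary Grothendieck-Verdier category. We need the following
constructions and results from \cite{BD}. Let $g_{X,Y}$ be the composition
\[
\Hom(X\otimes Y,K)\simeq\Hom(X,DY)\simeq\Hom(D^2Y,DX)\simeq\Hom(D^2Y\otimes X,K).
\]
The monoidal structure on $D^2$ is given by the unique isomorphism
$D^2(Y_1\otimes Y_2)\simeq D^2Y_1\otimes D^2Y_2$ under which
\begin{equation}\label{e:u}
g_{X,Y_1\otimes Y_2}=g_{D^2Y_2\otimes X,\,Y_1}\circ g_{X\otimes Y_1,\,Y_2}
\qquad\text{for all }X,
\end{equation}
see \cite[\S4]{BD}. The canonical isomorphism $D^2K\to K$ is
$\nu=g_{\e,K}(\id_K)$ \cite[Remark 1.1(v)]{BD}. Pivotal structures correspond
bijectively to monoidal isomorphisms $f:\Id\to D^2$ with $\nu\circ f_K=\id_K$
\cite[Proposition 5.7]{BD}.

Now let $\cM$ have a braiding $\beta$. Put $\beta^+=\beta$ and
$\beta^-_{X,Y}=\beta_{Y,X}^{-1}$. The \emph{Joyal-Street equivalence} $J$ is the
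identity functor with monoidal constraint $\beta_{Y,X}\beta_{X,Y}$. Define
$\vt^\pm_Y:Y\to D^2Y$ by
\begin{equation}\label{e:vt}
g_{X,Y}(b)\circ(\vt^\pm_Y\otimes\id_X)=b\circ\beta^\pm_{Y,X}
\qquad\text{for all }b:X\otimes Y\to K.
\end{equation}
Then $\vt^\pm:J^{\pm1}\to D^2$ are monoidal isomorphisms
\cite[Proposition 6.10]{BD}. The canonical isomorphism $\gamma:\Id\to D^4$ is the
product $\vt^+\vt^-$, and the canonical double-twist $C:\Id\to J^2$ is given by
$C_Y=(\vt^+_Y)^{-1}\vt^-_Y$ \cite[\S6.3]{BD}. A \emph{twist} is a monoidal
isomorphism $\theta:\Id\to J$. It is a ribbon structure if and only if
$\theta_K=\id_K$ and $\theta^2=C$ \cite[Lemma 8.2]{BD}.

\subsection{The loop of rotations}
Let $\rho$ be the loop in $SO(2)\subset SO(n+1)$ that turns the great circle
$\R\cup\{\infty\}$ once in the increasing direction. Acting on $(\cM,K)$, it gives
a loop in $\GV_n$. The monodromy of this loop is an $\cE_n$-monoidal
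autoequivalence $N$ of $\cM$ together with an equivalence $NK\to K$.

\begin{prop}\label{p:D2}
There is a canonical equivalence of functors $N\simeq D^2$. If $\cM$ is an ordinary
category, it identifies the monoidal structure on $N$ with the one defined by
\eqref{e:u}, and it identifies $NK\to K$ with $\nu$.
\end{prop}

See \S\ref{ss:proof-D2} for the proof.

\begin{cor}\label{c:D4}
In every Grothendieck-Verdier $\cE_n$-category, $D^2$ has a canonical
$\cE_n$-monoidal structure. If $n\ge2$, there is an $\cE_n$-monoidal equivalence
$\Id\simeq D^4$, canonical up to homotopy.
\end{cor}

\begin{proof}
For $n\ge2$ we have $\pi_1SO(n+1)=\mathbb Z/2$ and $\pi_2SO(n+1)=0$. So $\rho^2$
has a null-homotopy, which is unique up to homotopy. Now use
Proposition~\ref{p:D2}.
\end{proof}

Let $n=2$, and let $\cM$ be an ordinary braided category. A full turn of $\R^2$
does not change the underlying category or the object $K$, and it moves the product
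once around $\cE_2(2)\simeq S^1$. So it acts by $(J^{\pm1},\id_K)$, according to
its direction. Let $j$ be the full turn that acts by $J$, regarded as a loop in
$SO(3)$.

\begin{prop}\label{p:D4}
Let $(\cM,K)$ be an ordinary braided Grothendieck-Verdier category. The
null-homotopy of $\rho^2$ in $SO(3)$ induces $\gamma:\Id\to D^4$, and the
null-homotopy of $j^2$ induces $C:\Id\to J^2$.
\end{prop}

See \S\ref{ss:proof-D4} for the proof.

\subsection{Pivotal and ribbon structures}
A \emph{$G$-fixed structure} on $(\cM,K)$ is a point of the fiber of
$\GV_n^{hG}\to\GV_n$ over $(\cM,K)$.

\begin{cor}
Let $(\cM,K)\in\GV_n$, where $\cM$ is an ordinary category. The space of
$SO(n+1)$-fixed structures on $(\cM,K)$ is equivalent to the set of pivotal
structures if $n=1$, and to the set of ribbon structures if $n=2$.
\end{cor}

\begin{proof}
Put $G=SO(n+1)$, and let $\cX$ be the component of $(\cM,K)$ in $\GV_n$. It is a
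$2$-type, and fixed structures are pointed sections of $\cX_{hG}\to BG$.

For $n=1$ let $Z=S^1$, mapped to $G$ by $\rho$. For $n=2$ let $Z=\R P^2$, mapped to
$G$ by $j$ on the $1$-cell and by the null-homotopy of $j^2$ on the $2$-cell. In
both cases $\Sigma Z\to BG$ is a map of simply connected spaces that is bijective
on $\pi_2$, and $\pi_3BG=0$. So, up to homotopy, $BG$ is obtained from $\Sigma Z$
by attaching cells of dimension at least $4$. Since $\cX$ is a $2$-type,
restriction of sections to $\Sigma Z$ is an equivalence. Pointed sections over
$\Sigma Z$ are the same as pointed null-homotopies of $Z\to G\to\cX$, where the
second arrow is the orbit map.

For $n=1$, Proposition~\ref{p:D2} shows that such a null-homotopy is a monoidal
isomorphism $f:\Id\to D^2$ with $\nu\circ f_K=\id_K$. For $n=2$, a null-homotopy on
the $1$-cell is a twist $\theta$ with $\theta_K=\id_K$. By Proposition~\ref{p:D4},
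it extends over the $2$-cell if and only if $\theta^2=C$. The extension is then
unique, because $\cX$ is a $2$-type. Now apply the results recalled in
\S\ref{ss:BD}.
\end{proof}

\section{Two counterexamples}\label{s:counter}

\subsection{The group $O(n+2)$}
\begin{prop}
If $n$ is odd, the action of $O(n+1)$ on $\GV_n$ does not extend to $O(n+2)$.
\end{prop}

We do not decide whether it extends for even $n$.

\begin{proof}
Suppose that it extends. If $n=1$, then $D^4\simeq\Id$ for every $(\cM,K)$, because
$\rho^2$ is null-homotopic in $SO(3)$. Let $\cM$ be the free group on $x,y$, viewed
as a discrete monoidal category, and let $K=x$. Then $DY=xY^{-1}$, so
$D^4y=x^2yx^{-2}\ne y$. This is a contradiction.

Let $n\ge3$. The class of the tangent bundle of $S^{n+1}$ in $\pi_nO(n+1)$ vanishes
in $\pi_nO(n+2)$, and it maps to $\pm2\in\pi_nS^n$ \cite[\S23]{St}. The underlying
$\infty$-category of $h^*(\cM,K)$ is $\fM_{h(0)}$. So the class of $\fM$ in
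$\pi_n(\Cat^\simeq,\cM)$ is killed by $2$. By Proposition~\ref{p:clutch}, for every
$y\in\cM$ the class $d\in\pi_{n-1}(\cM^\simeq,Dy)$ of $\omega\mapsto D_\omega y$ is
also killed by $2$.

Take $\cM=\Omega^n(S^n\vee S^n)$. Let $x,y\in\cM$ be the two inclusions of $S^n$,
and let $K=x\otimes y$. Since $\cM$ is a grouplike $\cE_n$-space, $K$ is dualizing
and $Dy\simeq x$. Evaluation gives equivalences $D_\omega y\otimes_\omega y\simeq K$,
natural in $\omega$. So the map $\omega\mapsto D_\omega y\otimes_\omega y$ is
null-homotopic. This map factors through $S^{n-1}\times\cM$. Hence its class is the
sum of a translate of $d$ and the class of $\omega\mapsto x\otimes_\omega y$. The
latter is the Browder bracket, which corresponds up to sign to the Whitehead
product $[x,y]\in\pi_{2n-1}(S^n\vee S^n)$, see \cite{Co}. This Whitehead product has
infinite order. So $d$ has infinite order, a contradiction.
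\end{proof}

\subsection{Duality in the homotopy category}
\begin{prop}\label{p:weak}
There is an $\cE_2$-category $\cM$ whose homotopy category has a dualizing object,
such that $\cM^\op\not\simeq\cM$ and the loop of $\cE_2$-categories obtained from
$\cM$ by turning $\R^2$ twice is not null-homotopic. So for the weaker definition
in Remark~\ref{r:def}, the standard $SO(2)$-action does not extend to $SO(3)$.
\end{prop}

\begin{proof}
Take the free $\mathbb N^2$-graded $\cE_2$-space on a point of weight $(1,0)$ and a
copy of $S^2$ of weight $(0,1)$. Its part of weight $(1,1)$ is $S^1\times S^2$,
where $S^1=\cE_2(2)$. Attach free $\cE_2$-cells of weight $(1,1)$ to cone off
$S^1\vee S^2$. The resulting $\cE_2$-space $P$ has
\[
P_{00}=P_{10}=*,\qquad P_{01}=S^2,\qquad P_{11}=S^3,
\]
and its multiplication $\mu:S^1\times P_{10}\times P_{01}\to P_{11}$ is the collapse
map $S^1\times S^2\to S^3$.

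Equip $\Fun(P,\cS_*)$ with Day convolution. The weights other than the four
displayed form an ideal in $\mathbb N^2$. So discarding them is a localization
compatible with the $\cE_2$-structure, and the localized category is
$\cE_2$-monoidal \cite[Proposition 2.2.1.9]{HA}. Let $\cM$ be its full subcategory
formed by the zero object and the functors $\Map(p,-)_+$, with $p$ of one of the
four weights. It contains the unit and is closed under products.

The four spaces above are simply connected. So the homotopy category of $\cM$ has
five objects $0,\e,x,y,K$ up to isomorphism, and its only morphisms are zero
morphisms and identities. We have $x\otimes y\simeq y\otimes x\simeq K$, and all
other products of two nonunit objects are zero. Thus $K$ is dualizing in the
homotopy category: the duality fixes $0$ and interchanges $\e$ with $K$ and $x$
with $y$.

It remains to prove the two negative assertions, the first of which we interpret
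as follows: no equivalence $\cM^\op\to\cM$ induces this duality.\footnote{This is
the meaning of $\cM^\op\not\simeq\cM$ in the statement: only equivalences lifting
the duality functor are considered.} Indeed, $\Map(\e,\e)=S^0$, while
$\Map(K,K)=(\Omega S^3)_+$.

Turning the plane twice gives the family of multiplications $\mu(s+2t,z)$, where
$t\in S^1$. If this loop were null-homotopic, there would be loops $a_t$ and $b_t$
of self-equivalences of $S^2$ and $S^3$ and a homotopy
$\mu(s+2t,z)\simeq b_t\mu(s,a_tz)$. Put $s=0$. The left side is then a map
$S^1\times S^2\to S^3$ of degree $\pm2$. The right side factors through $S^1$,
because $\mu(0,-)$ is constant. This is a contradiction.
\end{proof}

\part{The longer proofs}

\section{Proof of Theorem~\ref{t:sphere}(a)}\label{s:proof-a}
We first allow the extension to be singular at $\infty$. Such extensions form an
$\infty$-category with a final object. We then show that an extension is
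nonsingular exactly when it is final.

\subsection{Reduction to the presentable case}
After enlarging the universe, we may assume that $\cV$ is small. The Yoneda
embedding of $\cV$ into presheaves with Day convolution is symmetric monoidal and
fully faithful \cite[\S4.8.1]{HA}. So it induces equivalences on spaces of traces,
and it preserves and reflects nondegeneracy. An $\cE_{S^n}$-algebra in presheaves
takes values in $\cV$ as soon as its restriction to $\R^n$ does, since all its
colors are equivalent. Thus the map in Theorem~\ref{t:sphere}(a) for $\cV$ is a
pullback of the same map for presheaves. From now on we assume that $\cV$ is
presentably symmetric monoidal.

\subsection{Recollections on factorization algebras}
A factorization algebra $F$ on a space assigns an object $F(U)\in\cV$ to each open
set, with coherent maps $F(U_1)\otimes\dots\otimes F(U_k)\to F(U)$ for disjoint
$U_i\subset U$. It takes disjoint unions to tensor products and satisfies descent
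for Weiss covers. On a stratified manifold $X$, it is \emph{constructible} if it
inverts inclusions of disks of the same stratified type. If the stratification is
trivial, one says \emph{locally constant}. Let $\Fact(X)$ be the full subcategory of
constructible factorization algebras.

Let $S^n_*$ be $S^n$ with $\{\infty\}$ as a separate stratum. We apply the facts
below only to intervals and to open subsets of $S^n$ and $S^n_*$. These have enough
good disks in the sense of \cite{KSW}, namely the small convex ones.

\begin{enumerate}[(F1)]
\item For unstratified $M$ one has $\Alg_{\cE_M}(\cV)\simeq\Fact(M)$, compatibly
with restriction to open subsets. The algebra $A$ corresponds to
$U\mapsto\int_UA$. See \cite[Theorem 5.4.5.9, \S5.5.2]{HA} and
\cite[Theorems F, G]{KSW}.\footnote{It does not matter whether smooth or
topological disks are used, since the two versions of $\cE_M$ are equivalent.}

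\item The assignment $U\mapsto\Fact(U)$ is a sheaf of $\infty$-categories
\cite[Theorem A]{KSW}.

\item Let $Z$ be a closed smooth manifold and $\mathrm C(Z)$ its open cone.
Restriction and radial pushforward give an equivalence
\[
\Fact(\mathrm C(Z))\simeq
\Fact(Z\times(0,\infty))\times_{\Fact((0,\infty))}\Fact([0,\infty)).
\]
See \cite[Theorem C]{KSW}, and \cite{BR} for another proof.

\item An object of $\Fact((0,\infty))$ is an associative algebra $R$. Its
constructible extensions to $[0,\infty)$ are the pointed right $R$-modules $A$, and
those to $(0,\infty]$ are the pointed left $R$-modules $L$. The resulting algebra on
$[0,\infty]$ has global sections $A\otimes_RL$, naturally in the data. The structure
map for $[0,1)\sqcup(1,\infty]\subset[0,\infty]$ is the canonical map
$A\otimes L\to A\otimes_RL$. The one for $[0,\infty)\subset[0,\infty]$ is
$A\otimes_R(R\to L)$, where $R\to L$ is the module map given by the base point. See
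\cite[\S2.6]{AFT} and \cite{AF}.
\end{enumerate}

\subsection{Extensions with a singularity at $\infty$}
Fix a point of $\Frob(\R^n;\cV)$. By (F1), it is an object $F_0\in\Fact(\R^n)$ with
a nondegenerate map $\lambda:F_0(\R^n)\to\e$. Let $r:S^n\to[0,\infty]$ be the
function $|x|$. Pushing $F_0$ forward along $r$, we obtain an associative algebra
and a right module over it:
\[
R=F_0(\R^n\setminus0),\qquad A=F_0(\R^n).
\]
The internal Hom $A^\vee=\underline{\Hom}(A,\e)$ is a left $R$-module, and
\begin{equation}\label{e:adj}
\Map(A\otimes_RL,\e)\simeq\Map_R(L,A^\vee),\qquad\tau\mapsto\tau^\sharp,
\end{equation}
naturally in the left module $L$. For $L=R$ this gives
$\lambda^\sharp:R\to A^\vee$.

Let $\cX$ be the $\infty$-category of extensions of $(F_0,\lambda)$ to $S^n_*$. An
object consists of $F\in\Fact(S^n_*)$, an equivalence $F|_{\R^n}\simeq F_0$, a
morphism $\tau:F(S^n)\to\e$, and a homotopy between $\lambda$ and the composition
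$F(\R^n)\to F(S^n)\to\e$.

\begin{lem}\label{l:final}
The $\infty$-category $\cX$ is equivalent to that of factorizations
$R\to L\to A^\vee$ of $\lambda^\sharp$ in left $R$-modules. Here
$L=F(S^n\setminus0)$, and the second arrow is $\tau^\sharp$. In particular, $\cX$
has a final object, and $(F,\tau)$ is final if and only if $\tau^\sharp$ is an
equivalence.
\end{lem}

\begin{proof}
Cover $S^n_*$ by $\R^n$ and $S^n_*\setminus0=\mathrm C(S^{n-1})$. By (F2) and (F3),
\begin{align*}
\Fact(S^n_*)
&\simeq\Fact(\R^n)\times_{\Fact(\R^n\setminus0)}\Fact(S^n_*\setminus0)\\
&\simeq\Fact(\R^n)\times_{\Fact((0,\infty))}\Fact((0,\infty]).
\end{align*}
So by (F4), the extensions $F$ of $F_0$ form the $\infty$-category of left modules
$L$ with a module map $R\to L$. Applying (F4) to $r_*F$ identifies
$F(\R^n)\to F(S^n)$ with $A\otimes_RR\to A\otimes_RL$, naturally in $L$. By
\eqref{e:adj}, extending $\lambda$ along this map is the same as extending
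$\lambda^\sharp$ along $R\to L$.
\end{proof}

\subsection{Removing the singularity}
Put $U=r^{-1}[0,1)$ and $W=r^{-1}(1,\infty]$. These are disjoint disks. For
$(F,\tau)\in\cX$, constructibility gives $F(U)\simeq A$ and $F(W)\simeq L$.

\begin{lem}\label{l:lc}
An object $F\in\Fact(S^n_*)$ is locally constant on $S^n$ if and only if
$F(V)\to F(W)$ is an equivalence for every disk $V\subset W\setminus\infty$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $B\subset B'$ be
disks in $S^n$. If both or neither contain $\infty$, then $F(B)\to F(B')$ is an
equivalence by constructibility. So let $\infty\in B'\setminus B$.

Choose a round disk $W'\subset W\cap B'$ centered at $\infty$. Every component of
$B'\setminus\infty$ meets $W'$ (there are two components if $n=1$, and one
otherwise). So there is a disk $V\subset W'\setminus\infty$ in the same component as
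$B$. The maps $F(W')\to F(W)$ and $F(W')\to F(B')$ are equivalences by
constructibility. The hypothesis then shows that $F(V)\to F(W')$ is an equivalence,
and hence so is $F(V)\to F(B')$. The disks $V$ and $B$ are joined by a zigzag of
inclusions of disks in $B'\setminus\infty$, all of which are inverted by $F$.
Therefore $F(B)\to F(B')$ is an equivalence.
\end{proof}

\begin{lem}\label{l:key}
Let $(F,\tau)\in\cX$. Then $F$ is locally constant if and only if $\tau^\sharp$ is
an equivalence.
\end{lem}

\begin{proof}
Let $V\subset W\setminus\infty$ be a disk. By (F4), the composition
\begin{equation}\label{e:key}
F(V)\longrightarrow F(W)\simeq L\xrightarrow{\ \tau^\sharp\ }A^\vee\simeq F(U)^\vee
\end{equation}
is adjoint to $F(U)\otimes F(V)\to F(S^n)\xrightarrow{\tau}\e$. Both $U$ and $V$ lie
in $\R^n$, so this pairing is
$F_0(U)\otimes F_0(V)\to F_0(\R^n)\xrightarrow{\lambda}\e$. It is a duality, since
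$\lambda$ is nondegenerate. Thus \eqref{e:key} is an equivalence. Consequently, for
each $V$, the map $F(V)\to F(W)$ is an equivalence if and only if $\tau^\sharp$ is.
Now apply Lemma~\ref{l:lc}.
\end{proof}

\subsection{Conclusion}
The $\infty$-category $\Fact(S^n)$ is a full subcategory of $\Fact(S^n_*)$. By
Lemma~\ref{l:one}, a trace on a locally constant extension of $F_0$ is automatically
nondegenerate if it extends $\lambda$. So by (F1), the fiber of
$\Frob(S^n;\cV)\to\Frob(\R^n;\cV)$ over $(F_0,\lambda)$ is the space of those objects
of $\cX$ for which $F$ is locally constant. By Lemmas~\ref{l:final}
and~\ref{l:key}, this is the space of final objects of $\cX$. It is nonempty, and
therefore contractible. \qed

\section{Proof of Theorem~\ref{t:sphere}(b)}\label{s:proof-b}

\subsection{Passing to presheaves}
Let $\PrL$ be the symmetric monoidal $\infty$-category of presentable
$\infty$-categories. Its unit is $\cS$. For $C\in\Cat$, let $QC=\Fun(C,\cS)$ be the
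free cocompletion of $C^\op$. The functor $Q:\Cat\to\PrL$ is symmetric monoidal
\cite[\S4.8.1]{HA}, and $QC$ is dualizable with dual
$\Fun^L(QC,\cS)=\Fun(C^\op,\cS)$.

By the universal property of $Q$, a natural family $T_U:\fM(U)^\op\to\cS$ is the
same as a trace on $Q\fM$. If a pairing $C^\op\times C'^\op\to\cS$ is perfect, the
induced functor $QC'\to\Fun(C^\op,\cS)$ is the cocompletion of the equivalence
$D:C'^\op\to C$. So it is an equivalence, and it carries $C'^\op$ onto the
representable presheaves. In particular, we obtain a map
$\GV(M)\to\Frob(M;\PrL)$, natural in $M$.

\begin{lem}\label{l:lifts}
Let $\cA\in\Alg_{\cE_M}(\PrL)$. The space of lifts of $\cA$ along $Q$ is discrete. A
lift is the same as a choice, for each color $\varphi$, of an essentially small
replete full subcategory $\cC_\varphi\subset\cA(\varphi)$, such that $\cA(\varphi)$
is the free cocompletion of $\cC_\varphi$ and all operations of $\cE_M$ preserve the
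chosen subcategories.
\end{lem}

\begin{proof}
For $k\ge0$, the map induced by $Q$ on $k$-ary operations is
\[
\Map\Bigl(\prod_iC_i^\op,C^\op\Bigr)\to\Map\Bigl(\prod_iC_i^\op,QC\Bigr)
\simeq\Map_{\PrL}\Bigl(\bigotimes_iQC_i,QC\Bigr).
\]
The Yoneda embedding is fully faithful. So this map is the inclusion of those
components that carry $\prod_iC_i^\op$ into $C^\op$. Hence, as an $\infty$-operad,
$\Cat$ is equivalent to the $\infty$-operad of presentable $\infty$-categories with a
chosen freely generating subcategory, whose operations are those of $\PrL$ that
preserve the subcategories. The lemma follows.
\end{proof}

\subsection{Extending the subcategories}
Fix $(\cM,K)\in\GV(\R^n)$. By part (a), its image in $\Frob(\R^n;\PrL)$ has an
extension $(\cA,\tau)$ to $S^n$, unique up to a contractible choice. By
Lemma~\ref{l:lifts}, the fiber of $\GV(S^n)\to\GV(\R^n)$ over $(\cM,K)$ is the set of
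families $\cC$ on $S^n$ as in that lemma which extend the given family on $\R^n$.
(Perfectness is automatic by Lemma~\ref{l:one}.) There is at most one such family,
because every color of $\cE_{S^n}$ is equivalent to one that lies in $\R^n$.

To construct one, note that the dualities $\tau_{0,y}$ give an equivalence of local
systems
\[
\cA_y\simeq\Fun^L(\cA_0,\cS)=\Fun(\cM^\op,\cS),\qquad y\in S^n\setminus0.
\]
Let $\cC_y\subset\cA_y$ be the preimage of the representable presheaves. It
generates $\cA_y$ freely. For $y\in\R^n\setminus0$ it equals the given subcategory,
because $T_{0,y}$ is perfect. So the two families glue to a locally constant family
of subcategories on $S^n$, that is, a family preserved by unary operations.

An operation of $\cE_{S^n}$ with target $\varphi$ and embedding $(e_i)$ is equivalent
to the operation $(\varphi e_i)_i\to\varphi$. An isotopy moving $\varphi$ into $\R^n$
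shows that it is equivalent to an operation of $\cE_{\R^n}$. The latter preserves
$\cC$, so all operations do. \qed

\section{Proofs of Propositions~\ref{p:D2} and~\ref{p:D4}}\label{s:proof-rot}

\subsection{Proof of Proposition~\ref{p:D2}}\label{ss:proof-D2}
By Proposition~\ref{p:forget}, we may assume that $n=1$. Over $\R\subset S^1$ we
identify all fibers of $\fM$ with $\cM$. Then
\[
T_{x_1,\dots,x_k}(X_1,\dots,X_k)=\Map(X_1\otimes\dots\otimes X_k,K),
\qquad x_1<\dots<x_k.
\]
The space of oriented charts of $S^1$ is equivalent to $S^1$. So $N$, with its
monoidal structure and the equivalence $NK\to K$, is the transport obtained by
sliding any interval once around the circle.

Let $I<I'$ be disjoint bounded intervals in $\R$. Keep $I$ fixed, and slide $I'$ to
the right through $\infty$ until it lies to the left of $I$. Transport of $T$ along
this path gives a natural equivalence
\[
g'_{X,Y}:\Map(X\otimes Y,K)\simeq\Map(NY\otimes X,K).
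\]
The formula for $g$ in \S\ref{ss:BD} makes sense for mapping spaces. So
$g'\circ g^{-1}$ is a natural equivalence $\Map(D^2Y,DX)\simeq\Map(NY,DX)$. Since $D$
is an equivalence, Yoneda's lemma gives a unique equivalence $N\simeq D^2$ under
which $g'=g$.

Now let $\cM$ be an ordinary category. Choose intervals $I_1<I_2$ inside $I'$, and
let them move along with $I'$. The inclusion $I_1\sqcup I_2\subset I'$ persists
during the motion, and this is what defines the constraint
$N(Y_1\otimes Y_2)\simeq NY_1\otimes NY_2$. Since $T$ is natural on $\Disk_{/S^1}$,
the constraint identifies $g'_{X,Y_1\otimes Y_2}$ with the transport of $T$ along
the resulting path of triples $(I,I_1,I_2)$.

This path is homotopic, with fixed endpoints, to the one that first moves $I_2$ and
then moves $I_1$. At each of these two stages, the two stationary intervals can be
enclosed in a single interval. So the transport equals
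$g'_{NY_2\otimes X,\,Y_1}\circ g'_{X\otimes Y_1,\,Y_2}$. This is condition
\eqref{e:u}, which determines the constraint.

Finally, the equivalence $NK\to K$ is the image of $\id_K$ under the transport
$\Map(K,K)\simeq\Map(NK,K)$ of $T_{I'}$. By naturality for the inclusion
$I'\subset I\sqcup I'$, this transport is $g'_{\e,K}$. So the equivalence is $\nu$.
\qed

\subsection{Proof of Proposition~\ref{p:D4}}\label{ss:proof-D4}
View $S^2$ as the unit sphere in $\R^3$, and let $o\in S^2$ be the point $0\in\R^2$.
For a unit vector $v$, let $\rho_v$ be the loop of right-handed rotations about $v$,
so that $\rho_{-v}=\rho_v^{-1}$. Then $\rho=\rho_w$ for one of the poles $w$ of the
great circle $\Gamma=\R\cup\{\infty\}$, and $\{j,j^{-1}\}=\{\rho_o,\rho_{-o}\}$.
Moving the axis along the shortest arcs from $o$ and from $-o$ to $w$ gives
homotopies $h^\pm:j^{\pm1}\simeq\rho$. By Proposition~\ref{p:D2}, they induce
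monoidal isomorphisms $\eta^\pm:J^{\pm1}\to D^2$.

\begin{lem}
One has $\eta^\pm=\vt^\pm$.
\end{lem}

\begin{proof}
It suffices to compare the underlying natural transformations $\Id\to N$. On
underlying categories the orbit map is $a\mapsto\fM_{a(o)}$, where $a\in SO(3)$. So
$\eta^\pm$ is determined by the contraction of $\Gamma$ obtained by applying $h^\pm$
to $o$. When $v$ moves from $o$ to $w$, the circle through $o$ with axis $v$ stays
in the closed hemisphere centered at $w$. When $v$ moves from $-o$ to $w$, it stays in
the opposite hemisphere. Thus $\eta^+$ and $\eta^-$ are the isomorphisms
$\eta_H:\Id\to N$ given by contracting $\Gamma$ in the two closed hemispheres $H$ that
it bounds.

Place $X$ at $0$ and move $Y$ from $1$ to $-1$. We may do this along $\Gamma$ through
$\infty$, or along the unit semicircle in $H$. The first path carries $Y$ to $NY$ and
transports $T$ by $g_{X,Y}$. The second path lies in $\R^2$, so it carries $Y$ to
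$Y$. By the definition of the braiding of an $\cE_2$-category, it transports $T$ by
$b\mapsto b\circ\beta^+_{Y,X}$ for one hemisphere and by
$b\mapsto b\circ\beta^-_{Y,X}$ for the other.

The two paths are homotopic in the contractible set $H\setminus0$. The homotopy
induces $\eta_H:Y\to NY$, and it identifies the two transports of $T$. This is
exactly \eqref{e:vt}. So $\eta^+$ and $\eta^-$ are $\vt^+$ and $\vt^-$ in some order,
and the order does not depend on $\cM$.

Suppose that $\eta^+=\vt^-$. Then $\vt^-$ is monoidal both as a map $J\to D^2$ and as
a map $J^{-1}\to D^2$. Hence $(\beta_{Y,X}\beta_{X,Y})^2=\id$ in every braided
Grothendieck-Verdier category. This fails for finite-dimensional $\mathbb Z$-graded
complex vector spaces, with the braiding given in degrees $(p,q)$ by $2^{pq}$ times
the flip. So $\eta^\pm=\vt^\pm$.
\end{proof}

The cancellation $jj^{-1}\simeq1$ takes place in the stabilizer of $o$, so it
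induces the identity on underlying functors. The product
$h^+h^-:jj^{-1}\simeq\rho^2$ is therefore a null-homotopy of $\rho^2$ that induces
$\vt^+\vt^-=\gamma$. Similarly, multiplying $(h^+)^{-1}\circ h^-:j^{-1}\simeq j$ by
$j$ gives a null-homotopy of $j^2$ that induces $(\vt^+)^{-1}\circ\vt^-=C$. Since
$\pi_2SO(3)=0$, any other null-homotopies induce the same isomorphisms. \qed

\end{document}
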